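\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fs}{\mathcal{F}_{\gamma,\alpha}}
\newcommand{\Fw}{\tilde{\mathcal{F}}_{\gamma,\alpha}}
\newcommand{\Fsum}{\mathcal{F}^{\Sigma}_{\gamma,\alpha}}
\newcommand{\rg}{\rho^{\mathrm{G}}}
\newcommand{\ri}{\rho^{\mathrm{inc}}}

\title{Optimal Approximability of $\gamma$-$\alpha$-Augmentable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disser and Weckbecker proved that the greedy algorithm has approximation ratio $\frac{\alpha}{\gamma}\cdot\frac{\e^\alpha}{\e^\alpha-1}$ on weakly $\gamma$-$\alpha$-augmentable functions. They asked for a tight lower bound when augmentability is required of all sets. We show that the ratio stays the same, for all $\gamma$ and $\alpha$, and that no algorithm improves on it with subexponentially many value queries. More precisely, for every cardinality and every $q$, we determine the best ratio achievable with $O(n^{q+1})$ queries. If computation is unrestricted, on the other hand, there always is a single ordering of the ground set that beats the greedy bound at all cardinalities simultaneously. As $\gamma\to0$, the best ratio of such an ordering is asymptotic to $\frac{\alpha}{\gamma}\cdot\frac{1}{1-\gamma^{\alpha/2}}$, uniformly in $\alpha$. For functions of submodularity ratio $\gamma$, this is $\frac{2+o(1)}{\gamma\ln(1/\gamma)}$, compared to $\frac{1+o(1)}{\gamma}$ for the greedy algorithm.
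\end{abstract}

\section{Introduction}

Let $U$ be a set of $n$ elements and let $f\colon2^U\to\mathbb{R}_{\ge0}$ be monotone. We study how well the value
\[
v_k:=\max\{f(X)\mid X\subseteq U,\ |X|\le k\}
\]
can be approximated. For every integer $k\ge0$, we fix a maximizer $S^*_k$ of size $\min\{k,n\}$. We write $f(y\mid X):=f(X\cup\{y\})-f(X)$, $x_+:=\max\{x,0\}$, and $[k]:=\{1,\dots,k\}$.

The \emph{greedy algorithm} starts with $X=\emptyset$ and repeatedly adds an element $y\notin X$ that maximizes $f(y\mid X)$. The \emph{approximation ratio} of an algorithm on a class of functions is the supremum of $v_k$ divided by the (expected) value of its solution. Disser and Weckbecker~\cite{DW} brought several analyses of the greedy algorithm together by means of the following notion.

\begin{defn}[\cite{DW}]
Let $\gamma\in(0,1]$ and $\alpha\ge\gamma$. We call $f$ \emph{$\gamma$-$\alpha$-augmentable} if
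\[
\max_{y\in Y}f(y\mid X)\ge\frac{\gamma f(X\cup Y)-\alpha f(X)}{|Y|}\qquad\text{for all }X,Y\subseteq U\text{ with }Y\nsubseteq X.
\]
We call $f$ \emph{weakly} $\gamma$-$\alpha$-augmentable if this holds for the sets $X$ that the greedy algorithm visits, up to the first one that no single element improves.
\end{defn}

We denote the corresponding classes of monotone functions by $\Fs$ and $\Fw$, and we assume $\gamma\in(0,1]$ and $\alpha\ge\gamma$ throughout. The main theorem of~\cite{DW} states that the greedy algorithm has approximation ratio exactly
\[
\rg:=\frac{\alpha}{\gamma}\cdot\frac{\e^\alpha}{\e^\alpha-1}
\]
on $\Fw$. Membership in this class depends on a run of the algorithm, and a tight lower bound for the structurally defined class $\Fs$ is posed as an open problem in~\cite{DW}. The theorem also leaves open whether another algorithm does better.

\paragraph{Our results.}
We settle both questions. Our upper bounds hold on $\Fs$. Our lower bounds hold already on the subclass $\Fsum\subseteq\Fs$ of monotone functions with
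\begin{equation}\label{eq:sum}
\sum_{y\in Y}f(y\mid X)\ge\gamma f(X\cup Y)-\alpha f(X)\qquad\text{for all disjoint }X,Y\subseteq U.
\end{equation}
For $\alpha=\gamma$, these are the monotone functions whose submodularity ratio~\cite{DK}, taken over all sets, is at least $\gamma$. For $\gamma=1$, the class $\Fs$ consists of the $\alpha$-augmentable functions of~\cite{BDGH}. All theorems below therefore apply to these two classes as well.

We first solve the open problem, for each cardinality separately (cf.\ Proposition~\ref{prop:upper} and Section~\ref{sec:lower}).

\begin{thm}\label{thm:greedy}
For every cardinality $k\ge2$ and every tie-breaking rule, the approximation ratio of the greedy algorithm on $\Fs$ is exactly
\[
\frac{\alpha}{\gamma}\cdot\frac{1}{1-(1-\alpha/k)_+^k}.
\]
In particular, its ratio over all cardinalities is exactly $\rg$.
\end{thm}

This is the first step of an exact trade-off between the number of value queries and the approximation ratio, which is valid for all algorithms. For integers $0\le q\le k-2$, let
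\[
\pi_{k,q}:=\prod_{s=0}^{k-1}\Bigl(1-\frac{\alpha}{k-\min\{s,q\}}\Bigr)_+
\qquad\text{and}\qquad
\rho_{k,q}:=\frac{\alpha}{\gamma}\cdot\frac1{1-\pi_{k,q}}.
\]

\begin{thm}\label{thm:tradeoff}
Let $0\le q\le k-2$ and $n\ge k$.
\begin{enumerate}
\item[(i)] A deterministic algorithm with at most $kn^{q+1}$ queries achieves ratio $\rho_{k,q}$ on $\Fs$ for cardinality $k$.
\item[(ii)] For every randomized algorithm with at most $Q$ queries, there is $f\in\Fsum$ on $n$ elements for which it returns a solution of value greater than $v_k/\rho_{k,q}$ with probability at most
\[
(Q+1)\binom{k}{q+2}\Bigl(\frac{3k}{n}\Bigr)^{q+2}.
\]
\end{enumerate}
\end{thm}

Thus, for fixed $k$, the ratio $\rho_{k,q}$ is achievable with $O(n^{q+1})$ queries and cannot be improved with $o(n^{q+2})$ queries. When $k$ is part of the input, the greedy algorithm is optimal among all efficient algorithms.

\begin{thm}\label{thm:hard}
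For every $\eps>0$, achieving ratio $\rg-\eps$ on $\Fsum$ requires $2^{\Omega(n)}$ queries. It is also NP-hard, for objectives in $\Fsum$ that are explicit functions of the coverage in a given set system.
\end{thm}

The greedy algorithm also produces an \emph{incremental solution}, i.e., an ordering of $U$ whose prefixes $X_1\subset X_2\subset\cdots$ are the solutions for the individual cardinalities. An ordering is \emph{$\rho$-competitive} if $f(X_t)\ge v_t/\rho$ for all $t\in[n]$. Let $\ri$ be the infimum of all $\rho$ such that every $f\in\Fs$ has a $\rho$-competitive ordering. Then $\ri\le\rg$, and we show that this bound is never tight (cf.\ Section~\ref{sec:inc}).

\begin{thm}\label{thm:inc}
For all $\gamma$ and $\alpha$, we have $\frac{\alpha}{\gamma}\le\ri<\rg$. As $\gamma\to0$, uniformly in $\alpha\ge\gamma$,
\[
\ri=(1+o(1))\,\frac{\alpha}{\gamma}\cdot\frac{1}{1-\gamma^{\alpha/2}}.
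\]
In particular, the best competitive ratio for monotone functions of submodularity ratio at least $\gamma$ is $\frac{2+o(1)}{\gamma\ln(1/\gamma)}$.
\end{thm}

Here the two definitions of augmentability differ: on $\Fw$, the best competitive ratio is exactly $\rg$ (Remark~\ref{rem:weak}).

\paragraph{Related Work.}
For monotone submodular functions, the greedy ratio $\frac{\e}{\e-1}$ is due to Nemhauser, Wolsey, and Fisher~\cite{NWF}. Nemhauser and Wolsey~\cite{NW} showed that partial enumeration followed by the greedy algorithm is optimal for its number of queries. Theorem~\ref{thm:tradeoff} extends their result, and we take from them both the algorithm and the method of hiding an optimum in a function that otherwise depends only on cardinality. Feige~\cite{Feige} proved the matching NP-hardness for coverage functions.

For submodularity ratio $\gamma$, Das and Kempe~\cite{DK} analyzed the greedy algorithm, Bian et al.~\cite{Bian} gave tight examples, and Harshaw et al.~\cite{HFWK} ruled out better ratios with polynomially many queries. For $\alpha$-augmentable functions, the upper bound for the greedy algorithm is due to Bernstein et al.~\cite{BDGH}, and its tightness for all $\alpha\ge1$ was shown in~\cite{DW}. Hence, tightness of $\rg$ on $\Fs$ was known for $\gamma=1$ and for $\alpha=\gamma$. To our knowledge, a matching bound for arbitrary algorithms was known only for $\alpha=\gamma$.

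Bernstein et al.~\cite{BDGH} construct incremental solutions by concatenating suitably ordered optimum solutions, as we do in Section~\ref{sec:small}. Disser and Weckbecker~\cite{DW25} extended this approach to \emph{$\beta$-accountable} functions, where every set $X$ has an ordering whose $j$th prefix has value at least $\beta jf(X)/|X|$. Their competitive ratio is $1/\beta+O(1)$. For $\alpha\ge1$, one may take $\beta=\gamma/\alpha$ on $\Fs$, so the asymptotic upper bound of Theorem~\ref{thm:inc} is new only for $\alpha<1$. In that range, one cannot take $\beta>\gamma$, as the functions $g_m$ in Proposition~\ref{prop:inclower} show. For submodular functions, Bienkowski et al.~\cite{BBB} recently placed the best competitive ratio in $[1.25,1.373]$. Our proof of $\ri<\rg$ uses their idea of working towards one fixed optimum for many consecutive steps.

\section{Optimality of the Greedy Algorithm}

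In this section, we prove Theorems~\ref{thm:greedy}, \ref{thm:tradeoff}, and~\ref{thm:hard}. All our upper bounds rest on the following form of the estimate in~\cite{BDGH,DW}.

\begin{lem}\label{lem:step}
Let $f\in\Fs$, $S,X\subseteq U$, $w:=\frac\gamma\alpha f(S)$, and $m\ge\max\{1,|S\setminus X|\}$. If $X'\supseteq X$ satisfies $f(X')\ge f(X\cup\{y\})$ for all $y\in S$, then
\[
(w-f(X'))_+\le\Bigl(1-\frac\alpha m\Bigr)_+(w-f(X))_+.
\]
\end{lem}
\begin{proof}
We may assume $f(X)<w$. Then $S\nsubseteq X$, since $w\le f(S)$. Augmentability for $Y=S\setminus X$ yields $y\in S$ with $f(y\mid X)\ge\alpha(w-f(X))/m$.
\end{proof}

\begin{prop}\label{prop:upper}
Extend every $q$-element set greedily to cardinality $k$ and return the best result. This takes at most $kn^{q+1}$ queries and has ratio at most $\rho_{k,q}$ on $\Fs$.
\end{prop}
\begin{proof}
There are at most $n^q$ runs with at most $kn$ queries each. Consider the run whose initial $q$ elements are those chosen by the greedy algorithm restricted to $S^*_k$. After $s$ elements, at most $k-\min\{s,q\}$ elements of $S^*_k$ are missing. Applying Lemma~\ref{lem:step} for $s=0,\dots,k-1$ shows that the final value is at least $(1-\pi_{k,q})\frac\gamma\alpha v_k$.
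\end{proof}

\subsection{A Family of Critical Functions}

We construct functions with values in $[0,1/\gamma]$ for which Lemma~\ref{lem:step} is tight, and whose value jumps to $1/\gamma$ when an optimum solution is completed. Every added element is assigned a denominator $m$, and the value depends only on the multiset of denominators.

For a finite multiset $M$ of positive integers with minimum $\mu$, where $\min\emptyset=\infty$, let
\[
\Phi(M):=\begin{cases}
1/\gamma,&\text{if }\mu=1,\\
1/\mu,&\text{if }2\le\mu\le\alpha,\\
\frac1\alpha\bigl(1-\prod_{m\in M}(1-\frac\alpha m)\bigr),&\text{otherwise}.
\end{cases}
\]
Note that $\Phi(M)\in[0,1/\gamma]$. We write $M+m$ for $M$ with one more copy of $m$.

\begin{lem}\label{lem:phi}
For all $M$ and $m$, we have
\[
\frac{(1-\alpha\Phi(M))_+}{m}\le\Phi(M+m)-\Phi(M)\le\frac{1/\gamma-\Phi(M)}{m}.
\]
\end{lem}
\begin{proof}
Let $\varphi:=\Phi(M)$. Since $(1-\alpha\varphi)_+\le1-\gamma\varphi\le1/\gamma-\varphi$, we are done whenever one of the two inequalities is an equality.

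If $\min\{m,\mu\}=1$, the second inequality is an equality. If $\min\{m,\mu\}>\max\{1,\alpha\}$, the first one is. If $2\le\mu\le\min\{m,\alpha\}$, then $\Phi(M+m)=\varphi\ge1/\alpha$, and the first one is an equality again.

In the remaining case, $2\le m\le\alpha$ and $m<\mu$. Then $\varphi\le1/m$, the increase is $(1-m\varphi)/m$, and $(1-\alpha\varphi)_+\le1-m\varphi\le1/\gamma-\varphi$.
\end{proof}

The next lemma reduces augmentability to a condition that involves neither $\gamma$ nor $\alpha$.

\begin{lem}\label{lem:transfer}
Assign a multiset $M(X)$ to every $X\subseteq U$ such that, for each $y\notin X$, we have $M(X\cup\{y\})=M(X)+m(X,y)$ for a positive integer $m(X,y)$. Suppose that all disjoint $X,Y$ with $\sigma:=\sum_{y\in Y}1/m(X,y)<1$ satisfy
\begin{equation}\label{eq:cond}
\prod_{m\in M(X\cup Y)\setminus M(X)}\Bigl(1-\frac1m\Bigr)\ge1-\sigma,
\end{equation}
where the difference respects multiplicities. Then $f:=\Phi\circ M$ belongs to $\Fsum$.
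\end{lem}
\begin{proof}
Let $X,Y$ be disjoint and $R:=(1-\alpha f(X))_+$. The first inequality of Lemma~\ref{lem:phi} shows that $f$ is monotone and that $\sum_{y\in Y}f(y\mid X)\ge\sigma R$. Since $\gamma f(X\cup Y)\le1$, this proves~\eqref{eq:sum} if $R=0$ or $\sigma\ge1$.

Assume $R>0$ and $\sigma<1$. The second inequality of Lemma~\ref{lem:phi} reads $1-\gamma\Phi(M+m)\ge(1-\frac1m)(1-\gamma\Phi(M))$. Adding the elements of $Y$ one by one and using~\eqref{eq:cond}, we get
\[
1-\gamma f(X\cup Y)\ge(1-\sigma)(1-\gamma f(X))\ge(1-\sigma)R.
\]
Hence $\gamma f(X\cup Y)-\alpha f(X)=R-(1-\gamma f(X\cup Y))\le\sigma R$.
\end{proof}

We now hide an optimum solution $B$ in a function of the cardinality.

\begin{prop}\label{prop:critical}
Let $0\le q\le k-2$ and $n\ge k$. There are functions $F_0\in\Fsum$ and $F_B\in\Fsum$, for every $k$-element set $B\subseteq U$, with the following properties.
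\begin{enumerate}
\item[(a)] $F_0(X)$ depends only on $|X|$ and equals $(1-\pi_{k,q})/\alpha$ for $|X|=k$.
\item[(b)] $F_B(B)=F_B(U)=1/\gamma$.
\item[(c)] $F_B(X)=F_0(X)$ unless $|X|<3k$ and $|X\cap B|\ge q+2$.
\end{enumerate}
\end{prop}
\begin{proof}
First let $k-q\le\alpha$, so that $\pi_{k,q}=0$. Set $F_0(X):=1/\alpha$ for $|X|<3k$ and $F_0(X):=1/\gamma$ otherwise. Obtain $F_B$ by raising the value of all supersets of $B$ to $1/\gamma$. These functions are monotone, and the right-hand side of~\eqref{eq:sum} is never positive. (As in~\cite{DW}, we do not require $f(\emptyset)=0$. The functions in the next case do satisfy it.)

Now let $k-q>\alpha$. For $s\ge0$, define
\[
m_s:=\max\bigl\{1,\ \min\{k-\min\{s,q\},\ 2k-s\}\bigr\}.
\]
This sequence descends from $k$ to $k-q$, stays constant for a while, and then descends to $m_{2k-1}=1$. It satisfies $m_{s+i}\ge m_s-i$. With $z:=(|X\cap B|-q-1)_+$ and $u:=|X|-z$, define the multisets
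\[
M_0(X):=\{m_0,\dots,m_{|X|-1}\},\qquad
M_B(X):=\{m_0,\dots,m_{u-1}\}\uplus\{k-q-i\mid i\in[z]\},
\]
and let $F_0:=\Phi\circ M_0$ and $F_B:=\Phi\circ M_B$.

Property (a) holds because $m_s=k-\min\{s,q\}>\max\{1,\alpha\}$ for $s<k$. For $X\supseteq B$, we have $z=k-q-1\ge1$, so $1\in M_B(X)$, which gives (b). If $|X\cap B|\le q+1$, then $M_B(X)=M_0(X)$. If $|X|\ge3k$, then $u\ge2k$, and both multisets contain $1$. This gives (c).

It remains to verify the assumptions of Lemma~\ref{lem:transfer}. Let $j:=|X\cap B|$. Adding $y\notin X$ inserts the denominator $k-j$ into $M_B(X)$ if $y\in B$ and $j>q$, and it inserts $m_u$ otherwise. Let $Y$ be disjoint from $X$ with $\sigma<1$. We use the identity
\begin{equation}\label{eq:tel}
\prod_{i=0}^{\ell-1}\Bigl(1-\frac1{m-i}\Bigr)=1-\frac\ell m\qquad(0\le\ell\le m).
\end{equation}

If $j\le q$, then $\sigma=|Y|/m_u$. Moreover, $j\le\min\{u,q\}$ implies $m_u\le k-j$. Add the elements of $Y$ one by one. After $i$ additions, the next denominator is either $m_{u+i'}$ or $k-j-i'$ for some $0\le i'\le i$. In both cases it is at least $m_u-i$, so~\eqref{eq:cond} follows from~\eqref{eq:tel}. The same argument applies to $M_0$ for every $X$.

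If $j>q$, let $\sigma_1:=|Y\setminus B|/m_u$ and $\sigma_2:=|Y\cap B|/(k-j)$, with $\sigma_2:=0$ if $j=k$. Then $\sigma=\sigma_1+\sigma_2$. The elements of $Y\setminus B$ insert $m_u,m_{u+1},\dots$, and those of $Y\cap B$ insert $k-j,k-j-1,\dots$. By~\eqref{eq:tel}, the product in~\eqref{eq:cond} is at least $(1-\sigma_1)(1-\sigma_2)\ge1-\sigma$.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

Since~\eqref{eq:sum} is linear in $f$, the class $\Fsum$ is closed under non-negative linear combinations, including sums of functions on disjoint ground sets. It also contains all non-negative, monotone submodular functions. We use these facts without further mention.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
The upper bound is Proposition~\ref{prop:upper} for $q=0$. For the lower bound, let $U$ be the disjoint union of two $k$-element sets $A$ and $B$, let $q=0$, and consider $f(X):=F_B(X)+\eps|X\cap A|$ with $\eps>0$. For $X\subsetneq A$, properties (a) and (c) show that all $y\notin X$ have the same gain with respect to $F_B$. The greedy algorithm therefore returns $A$, regardless of how it breaks ties. We have $f(A)=(1-\pi_{k,0})/\alpha+\eps k$ and $f(B)=1/\gamma$, and we let $\eps\to0$.

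Finally, the greedy algorithm is optimal for $k=1$, and $\rho_{k,0}$ tends to $\rg$ from below as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Part (i) is Proposition~\ref{prop:upper}. For (ii), choose the $k$-element set $B$ uniformly at random. By (c) and a union bound, every fixed set $X$ satisfies
\[
\Pr[F_B(X)\ne F_0(X)]\le p:=\binom{k}{q+2}\Bigl(\frac{3k}{n}\Bigr)^{q+2}.
\]
Fix the random bits of the algorithm and run it on $F_0$. With probability at least $1-(Q+1)p$, the function $F_B$ agrees with $F_0$ on all queries and on the output. In that event, the run on $F_B$ is identical. By (a) and (b), its output has value at most $(1-\pi_{k,q})/\alpha=v_k/\rho_{k,q}$. Averaging over the random bits yields a set $B$ for which $F_B$ is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For $\theta\in(0,1)$ and $q=\lfloor\theta k\rfloor$, we have $\pi_{k,q}\to(1-\theta)^\alpha\e^{-\alpha}$ as $k\to\infty$. Fix $\theta$ such that $\rho_{k,q}\ge\rg-\eps/2$ for large $k$, and let $k:=\lfloor n/(3\cdot4^{1/\theta})\rfloor$. The probability in Theorem~\ref{thm:tradeoff}(ii) is then at most $(Q+1)2^k4^{-k}$. To achieve ratio $\rg-\eps$, it has to be bounded away from zero, so $Q=2^{\Omega(n)}$.

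For NP-hardness, we use the following result of Feige~\cite[Theorem 5.3 and its proof]{Feige}. Let $\eta>0$ be fixed. Given $k$ and a family $U$ of subsets of a universe, each containing a $1/k$ fraction of it, it is NP-hard to distinguish whether some $k$ sets cover the universe, or any $k$ sets leave a fraction of at least $1/\e-\eta$ uncovered. We may assume that $k$ exceeds any given constant, since bounded $k$ can be handled by enumeration.

Let $c(X)$ be the fraction left uncovered by $X\subseteq U$. Let $\delta:=0$ if $\alpha\le1$ and $\delta:=\alpha/k$ otherwise, and define the monotone function
\[
f(X):=\begin{cases}1/\gamma,&\text{if }c(X)=0,\\
\frac1\alpha\bigl(1-(c(X)-\delta)_+^\alpha\bigr),&\text{otherwise}.\end{cases}
\]
In the first of Feige's cases, $v_k=1/\gamma$. In the second, $v_k\le\frac1\alpha(1-(1/\e-\eta-\delta)^\alpha)$. The gap exceeds $\rg-\eps$ for small $\eta$ and large $k$.

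It remains to verify~\eqref{eq:sum}. Write $c:=c(X)$, $c':=c(X\cup Y)$, and $d_y:=c-c(X\cup\{y\})\le1/k$, so that $\sum_{y\in Y}d_y\ge c-c'$. We may assume $x:=c-\delta>0$, since otherwise $\alpha f(X)\ge1$.

If $\alpha\le1$, concavity of $t\mapsto t^\alpha$ gives $f(y\mid X)\ge c^{\alpha-1}d_y$. Hence
\[
\sum_{y\in Y}f(y\mid X)\ge c^{\alpha-1}(c-c')\ge c^\alpha-(c')^\alpha\ge\gamma f(X\cup Y)-\alpha f(X).
\]

Let $\alpha>1$. If $c'>0$, then, on the subsets of $X\cup Y$, the function $f$ is a concave, non-decreasing function of the coverage. It is thus submodular there, and~\eqref{eq:sum} holds. If $c'=0$, the right-hand side of~\eqref{eq:sum} equals $x^\alpha$, and it suffices to show $f(y\mid X)\ge x^\alpha d_y/c$. For $d_y\ge x$, this follows from $f(y\mid X)\ge x^\alpha/\alpha$ and $\alpha d_y\le\delta<c$. For $d_y<x$, it follows from
\[
1-\Bigl(1-\frac{d_y}{x}\Bigr)^\alpha\ge1-\e^{-\alpha d_y/x}\ge\frac{\alpha d_y}{x+\alpha d_y}\ge\frac{\alpha d_y}{c}.\qedhere
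\]
\end{proof}

\section{Incremental Solutions Beyond Greedy}\label{sec:inc}

We turn to Theorem~\ref{thm:inc}. Its first statement consists of Propositions~\ref{prop:strict} and~\ref{prop:simple}, and its second statement of Propositions~\ref{prop:incupper} and~\ref{prop:inclower}. The orderings in this section use the sets $S^*_k$. By Theorem~\ref{thm:hard}, their guarantees cannot be achieved efficiently.

\subsection{Fixed Parameters}

We show that the cardinalities at which the greedy analysis is almost tight come in well-separated clusters. This leaves room to treat each cluster individually.

\begin{prop}\label{prop:strict}
For all $\gamma$ and $\alpha$, we have $\ri<\rg$.
\end{prop}
\begin{proof}
Let $f\in\Fs$, $w_k:=\frac\gamma\alpha v_k$, and $E(x):=1-\e^{-\alpha x}$. We construct an ordering with $f(X_t)\ge Cw_t$ for all $t$, where $C>E(1)$ depends only on $\alpha$. Define
\[
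\Gamma(\varphi):=\varphi+\max_{k\in[n]}\ \min\{1,\alpha/k\}\,(w_k-\varphi)_+,\qquad\varphi_0:=0,\qquad\varphi_{t+1}:=\Gamma(\varphi_t).
\]
The function $\Gamma$ is non-decreasing. By Lemma~\ref{lem:step}, a greedy step from any set of value at least $\varphi_t$ thus leads to a set of value at least $\varphi_{t+1}$.

For $T\in[n]$, we have $(w_T-\varphi_{t+1})_+\le(1-\alpha/T)_+(w_T-\varphi_t)_+$, and hence $\varphi_t\ge E(t/T)w_T$. Call $T$ \emph{$\eps$-tight} if $\varphi_T<E(1+\eps)w_T$. In that case, applying the same recursion from $t$ to $T$ gives
\begin{equation}\label{eq:tight}
E(t/T)\,w_T\le\varphi_t\le E(t/T+\eps)\,w_T\qquad(0\le t\le T).
\end{equation}
Applying it from $0$ to $T$ gives $(1-\alpha/T)_+^T>\e^{-\alpha(1+\eps)}$, which implies $T>\alpha/(2\eps)$.

We claim that there is $\eps_0>0$, depending only on $\alpha$, such that no two $\eps_0$-tight cardinalities $T,T'$ satisfy $T/4\le T'\le3T/4$. Otherwise, there is a sequence of instances with $\eps$-tight pairs such that $\eps\to0$, and thus $T'\to\infty$, and such that $T'/T\to x\in[\frac14,\frac34]$. By~\eqref{eq:tight} for $T$, the quotient $\varphi_{T'}/\varphi_{\lfloor T'/2\rfloor}$ tends to $E(x)/E(x/2)=1+\e^{-\alpha x/2}$. By~\eqref{eq:tight} for $T'$, it tends to $1+\e^{-\alpha/2}$, a contradiction.

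Fix a positive $\eps\le\min\{\eps_0,\frac1{20},\frac\alpha{20}\}$ with $E(1+\eps_0)>(1+4\eps)E(1)$. Every $\eps$-tight cardinality is then $\eps_0$-tight and larger than $10$. Let $T_1$ be the largest $\eps$-tight cardinality, and let $T_{i+1}$ be the largest one not exceeding $T_i/4$, as long as these exist. The \emph{windows} $(T_i/4,T_i]$ are disjoint and contain all $\eps$-tight cardinalities. In a step $t\in(T_i/4,T_i]$, we add the missing element of $S^*_{T_i}$ with the largest gain, or any element if none is missing. In all other steps, we choose greedily.

We bound $f(X_t)$ by induction on $t$, maintaining that $f(X_t)\ge\varphi_t$ outside of the windows and at their right endpoints. If $t$ lies in no window, then step $t$ is greedy and $t$ is not $\eps$-tight, so $f(X_t)\ge\varphi_t\ge E(1+\eps)w_t$.

Now let $t$ lie in the window $(T/4,T]$, and let $s:=\lfloor T/4\rfloor$ and $x:=t/T$. We have $f(X_s)\ge\varphi_s\ge E(s/T)w_T$. After $i$ steps in the window, at most $T-i$ elements of $S^*_T$ are missing. Lemma~\ref{lem:step} and $\frac1{T-i}\ge\frac1T+\frac i{T^2}$ yield
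\[
f(X_t)\ge E\Bigl(x+\frac{(t-s)(t-s-1)}{2T^2}\Bigr)w_T.
\]
If $x\le\frac34$, then $t$ is not $\eps_0$-tight by the claim. With~\eqref{eq:tight} and concavity of $E$, we obtain
\[
f(X_t)\ge\frac{E(x)}{E(x+\eps)}\varphi_t\ge\frac{\varphi_t}{1+4\eps}\ge\frac{E(1+\eps_0)}{1+4\eps}w_t.
\]
If $x>\frac34$, then $t-s>T/2$, and $T>10$ gives
\[
f(X_t)\ge E\bigl(x+\tfrac1{10}\bigr)w_T\ge\lambda\varphi_t\ge\lambda E(1)w_t,
\qquad\text{where }\lambda:=\min_{\xi\in[3/4,1]}\frac{E(\xi+1/10)}{E(\xi+1/20)}>1.
\]
In particular, $f(X_T)\ge\varphi_T$, which completes the induction. In all three cases, the coefficient of $w_t$ exceeds $E(1)$ and depends only on $\alpha$.
\end{proof}

\begin{prop}\label{prop:simple}
No competitive ratio below $\alpha/\gamma$ can be guaranteed on $\Fsum$.
\end{prop}
\begin{proof}
Let $r\in\mathbb{N}$ and let $B$ be a set of size $\lceil(1+\alpha)r\rceil$. Define $h(X):=\min\{|X|,r\}/(\alpha r)$ for $X\subsetneq B$, and $h(B):=1/\gamma$. We verify~\eqref{eq:sum} for $h$. If $|X|\ge r$, the right-hand side is not positive. Otherwise, the left-hand side is $|Y|/(\alpha r)$. This is at least $h(X\cup Y)-h(X)$ if $X\cup Y\ne B$, and at least $1$ if $X\cup Y=B$. Hence $h\in\Fsum$.

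Add a new element $a$ with additive weight $1/\sqrt r$. An ordering that does not start with $a$ has ratio at least $\alpha\sqrt r$ at cardinality $1$. An ordering that starts with $a$ has ratio at least $\frac{1/\gamma}{1/\alpha+1/\sqrt r}$ at cardinality $|B|$. Now let $r\to\infty$.
\end{proof}

\begin{rem}\label{rem:weak}
Proposition~\ref{prop:strict} fails for $\Fw$. Let $U$ be the disjoint union of $A$ and $B$ with $|A|=2k$ and $|B|=k>\max\{1,\alpha\}$. Take $F_0$ from Proposition~\ref{prop:critical} with $q=0$, and raise the value of all supersets of $B$ to $1/\gamma$. Then~\eqref{eq:sum} still holds for $X\subseteq A$: only the case $Y\supseteq B$ is affected, and there Lemma~\ref{lem:phi} bounds the left-hand side from below by $(1-\alpha F_0(X))_+$. It holds trivially for $X\supseteq A$.

Now give one element $a\in A$ the additive weight $k^{-1/2}$ and all other elements of $A$ the weight $k^{-2}$. The greedy algorithm exhausts $A$ first, so the resulting function lies in $\Fw$. An ordering that does not start with $a$ has ratio at least $\sqrt k/2$ at cardinality $1$. An ordering that starts with $a$ has ratio at least $\rg-o(1)$ at cardinality $k$, as $k\to\infty$.
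\end{rem}

\subsection{Tight Asymptotics for Small $\gamma$}\label{sec:small}

In the following, let
\[
\Psi:=\frac\alpha\gamma\cdot\frac1{1-\gamma^{\alpha/2}},\qquad L:=\ln\frac1\gamma,\qquad\beta:=\frac{\gamma}{2\max\{1,\alpha\}}.
\]
For $f\in\Fs$, we order each set $S^*_k$ by running the greedy algorithm restricted to it. We write $S^*_k[j]$ for its first $j$ elements, or for all of them if there are fewer. Lemma~\ref{lem:step} and $(1-\frac\alpha m)_+\le\e^{-\alpha/m}\le(\frac m{m+1})^\alpha$ give, for $k\ge1$ and $0\le j\le k$,
\begin{equation}\label{eq:prefix}
f(S^*_k[j])\ge\frac\gamma\alpha\Bigl(1-\Bigl(1-\frac j{k+1}\Bigr)^\alpha\Bigr)v_k\ge\beta\,\frac jk\,v_k.
\end{equation}
The second inequality uses $1-(1-x)^\alpha\ge\min\{1,\alpha\}x$ for $x\in[0,1]$.

For small $\alpha$, the first bound in~\eqref{eq:prefix} is much better than the second only when almost all of $S^*_k$ has been added. Ahead of a steep increase of the optimum value, we must therefore spend very few elements on anything else. The next lemma shows how to do this.

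\begin{lem}\label{lem:rec}
Let $\eta>0$, $\rho\ge6$, $N:=\lceil\log_{1+\eta}\rho\rceil$, $\delta:=1/(\beta\rho^{3/2})$, and $\eps:=96N\delta$. If
\[
\eps<1\qquad\text{and}\qquad\rho\ge\frac\alpha\gamma\cdot\frac{1+\eta}{1-\eps^\alpha},
\]
then every $f\in\Fs$ has a $\rho$-competitive ordering.
\end{lem}
\begin{proof}
We work with sequences of elements that may contain repetitions. A sequence \emph{serves} $t$ if its first $t$ entries, or all entries if there are fewer, form a set of value at least $v_t/\rho$. This property is preserved by appending entries and by deleting repetitions. For an integer $K\ge1$, let $\kappa(K)$ be the least $t\ge0$ with $v_t\ge v_K/\rho$. We prove the following by induction on $K$.

\smallskip\noindent\emph{Claim. If $K\ge3\kappa(K)$, then some sequence of length at most $3\kappa(K)$ serves all of $[K]$. If, in addition, $K<6\kappa(K)$, then length $2\kappa(K)$ suffices.}
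\smallskip

The lemma follows with $K=3n$. To prove the claim, write $\kappa:=\kappa(K)$ and $V:=v_K$. If $\kappa=0$, the empty sequence works, so let $\kappa\ge1$. Note that value $V/\rho$ suffices to serve any $t\le K$, and value $V/\rho^2$ suffices to serve any $t<\kappa$.

\smallskip\noindent\emph{Case 1: $K\ge6\kappa$.}
Let $K':=3\kappa<K$. Since $\kappa(K')\le\kappa$, induction gives a sequence that serves $[K']$. Its length is at most $2\kappa(K')$ if $K'<6\kappa(K')$, and at most $3\kappa(K')\le K'/2$ otherwise. In both cases, it is at most $2\kappa$. Appending $S^*_\kappa$ gives a sequence of length at most $3\kappa=K'$ and value at least $V/\rho$, which serves $[K]$.

\smallskip\noindent\emph{Case 2: $K<6\kappa$ and $\delta K\le1$.}
If $v_\kappa\le\rho\beta V/K$, then $S^*_K[1]$ serves $[\kappa]$ by~\eqref{eq:prefix}. Appending $S^*_\kappa$ gives a sequence of length at most $\kappa+1\le2\kappa$ that serves $[K]$. Otherwise, $K^2\le\beta^2\rho^3$ implies
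\[
f(S^*_\kappa[1])\ge\frac{\beta v_\kappa}{K}>\frac{\rho\beta^2V}{K^2}\ge\frac V{\rho^2},
\]
and $S^*_\kappa$ alone serves $[K]$.

\smallskip\noindent\emph{Case 3: $K<6\kappa$ and $\delta K>1$.}
We first serve $[\kappa-1]$ with a short sequence. Let $t_0$ be the largest $t\in[\kappa-1]$ with $v_t>\rho\beta tV/(2K)$, or $t_0:=0$ if there is none. Since $v_{t_0}<V/\rho$, we have $t_0<2K/(\beta\rho^2)\le2\delta K$, and thus $6t_0<72\delta\kappa<\kappa$.

If $t_0>0$, its maximality gives $v_{6t_0}\le6\rho\beta t_0V/(2K)<6v_{t_0}\le\rho v_{t_0}$, so $\kappa(6t_0)\le t_0$. By induction, some sequence of length at most $3t_0$ serves $[6t_0]$. If $t_0=0$, we start with the empty sequence instead.

Append $S^*_K[h]$, where $h:=\lceil\delta K\rceil\le2\delta K$. For $6t_0<t<\kappa$, the first $t$ entries contain $S^*_K[j]$ with $j:=\min\{h,t-3t_0\}$. If $j=h$, their value is at least $\beta\delta V\ge V/\rho^2$. Otherwise, $j\ge t/2$, and their value is at least $\beta tV/(2K)\ge v_t/\rho$, because $t>t_0$. The sequence now serves $[\kappa-1]$, and its length is at most $3t_0+h\le s:=\lfloor8\delta K\rfloor$.

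It remains to choose the last part of the sequence. We have $s\ge1$ and $Ns<48N\delta\kappa=\eps\kappa/2$, so $\kappa+Ns\le2\kappa\le K$. There is $i\in\{0,\dots,N-1\}$ such that $k:=\kappa+is$ satisfies
\[
v_{k+s}\le(1+\eta)v_k,
\]
since otherwise $V\ge v_{\kappa+Ns}>(1+\eta)^Nv_\kappa\ge V$. Append $S^*_k$. The total length is at most $k+s\le2\kappa$, and all $t$ with $k+s\le t\le K$ are served.

For $\kappa\le t<k+s$, the first $t$ entries contain $S^*_k[\kappa-s]$, and
\[
1-\frac{\kappa-s}{k+1}=\frac{(i+1)s+1}{k+1}\le\frac{2Ns}{\kappa}\le\eps.
\]
By~\eqref{eq:prefix}, their value is at least $\frac\gamma\alpha(1-\eps^\alpha)v_k\ge(1+\eta)v_k/\rho\ge v_t/\rho$.
\end{proof}

\begin{prop}\label{prop:incupper}
As $\gamma\to0$, we have $\ri\le(1+o(1))\Psi$, uniformly in $\alpha$.
\end{prop}
\begin{proof}
Fix $\eta>0$. We apply Lemma~\ref{lem:rec} with $\rho:=(1+\eta)^2\Psi$. For $L\ge1$, we have $1-\gamma^{\alpha/2}\le L\min\{1,\alpha\}$, so $\rho\ge1/(2\beta L)\ge1/(\gamma L)$. Consequently,
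\[
\eps\le\frac{192\,L\,\lceil\log_{1+\eta}\rho\rceil}{\sqrt\rho}\le\gamma^{1/2-o(1)},
\]
uniformly in $\alpha$. Once $\gamma$ is below a threshold that depends only on $\eta$, we thus have $\rho\ge6$ and $\eps\le\gamma^{1/(2+2\eta)}$. Concavity of $x\mapsto1-\e^{-x}$ then gives $1-\eps^\alpha\ge(1-\gamma^{\alpha/2})/(1+\eta)$, which is the remaining assumption of the lemma.
\end{proof}

The exponent $1/2$ originates from the boundary between Cases 2 and 3, where $K$ is roughly $\gamma^{-1/2}$ for $\alpha\le1$. The matching lower bound uses sets of about this size.

\begin{prop}\label{prop:inclower}
As $\gamma\to0$, the best competitive ratio on $\Fsum$ is at least $(1-o(1))\Psi$, uniformly in $\alpha$.
\end{prop}
\begin{proof}
Fix $\eta\in(0,1)$, and let $\gamma$ be sufficiently small in terms of $\eta$. If $\gamma^{\alpha/2}\le\eta$, Proposition~\ref{prop:simple} gives the lower bound $\alpha/\gamma\ge(1-\eta)\Psi$. We may therefore assume $\alpha<2\ln(1/\eta)/L\le1$.

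For $0\le j\le m$, let $g_m(j):=\gamma\Phi(\{m,m-1,\dots,m-j+1\})$. By Lemma~\ref{lem:transfer} and~\eqref{eq:tel}, the function $X\mapsto g_m(|X|)$ on a set of size $m$ lies in $\Fsum$. We have $g_m(m)=1$ and, for $j<m$,
\[
g_m(j)=\frac\gamma\alpha\Bigl(1-\prod_{i=m-j+1}^m\Bigl(1-\frac\alpha i\Bigr)\Bigr).
\]
The inequalities $1-\frac\alpha i\ge(1-\frac1i)^\alpha$ and $\prod_i(1-\frac\alpha i)\ge1-\sum_i\frac\alpha i$ yield
\begin{equation}\label{eq:block}
g_m(j)\le\frac\gamma\alpha(1-m^{-\alpha})\quad\text{for }j<m,
\qquad g_m(j)\le\frac{3\gamma j}m\quad\text{for }j\le\frac{2m}3.
\end{equation}
Define
\[
J:=\lceil\log_{1+\eta}\gamma^{-1/2}\rceil,\qquad
K:=\Bigl\lceil\frac{3(J+1)}{\sqrt\gamma}\Bigr\rceil,\qquad
G:=\frac\gamma\alpha\bigl(1-(K+J)^{-\alpha}\bigr),
\]
and $b_j:=(1+\eta)^{j-J}$ for $0\le j\le J$. Then $\sqrt\gamma/2\le b_0\le\sqrt\gamma$, $J+1\le K/3$, and $G\le\gamma\ln(K+J)\le\sqrt\gamma$. Let $U$ be the disjoint union of blocks $A,B_0,\dots,B_J$ with $|A|=J+1$ and $|B_j|=K+j$, and let
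\[
f(X):=\gamma\,g_{J+1}(|X\cap A|)+\sum_{j=0}^Jb_j\,g_{K+j}(|X\cap B_j|).
\]
Then $f\in\Fsum$. By~\eqref{eq:block}, an incomplete block contributes at most $G$ times its coefficient. Every ordering falls into one of three cases.

\smallskip\noindent\emph{Case 1: $X_K=B_0$.}
Then $f(X_{J+1})\le3\gamma b_0(J+1)/K\le\gamma^2$, while $v_{J+1}\ge f(A)=\gamma$.

\smallskip\noindent\emph{Case 2: Some $B_j$ is completed in step $t+1$, where $K\le t<K+J$.}
Then $t-K\ge j-1$, so $v_t\ge b_{t-K}\ge b_j/(1+\eta)$. The set $X_t$ has at most $J$ elements outside of $B_j$. In particular, both $A$ and $B_j$ are incomplete in $X_t$, and
\[
f(X_t)\le Gb_j+\gamma G+\frac{3\gamma J}K\le Gb_j+2\gamma^{3/2}\le(G+4\gamma)b_j.
\]

\smallskip\noindent\emph{Case 3: $X_{K+J}$ contains no $B_j$ completely.}
Since $K+J\le4K/3$, it contains more than two thirds of at most one $B_j$. Hence $f(X_{K+J})\le\gamma+G+3\gamma(K+J)/K\le G+5\gamma$, while $v_{K+J}\ge1$.

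\smallskip
In every case, the competitive ratio is at least $1/((1+\eta)(G+5\gamma))$. For small $\gamma$, we have $K+J\le\gamma^{-(1+\eta)/2}$, and concavity of $x\mapsto1-\e^{-x}$ gives $G\le(1+\eta)/\Psi$. Moreover,
\[
\gamma\Psi=\frac{\alpha}{1-\e^{-\alpha L/2}}\le\alpha+\frac2L\le\frac\eta5.
\]
The ratio is therefore at least $\Psi/((1+\eta)(1+2\eta))$, and $\eta$ was arbitrary.
\end{proof}

\section{Outlook}

The bound $\rg$ of~\cite{DW} is the approximation threshold of $\gamma$-$\alpha$-augmentable maximization, for all parameters and under either definition of augmentability. For incremental solutions without computational limits, Theorem~\ref{thm:inc} determines the best ratio up to a factor of $1+o(1)$ as $\gamma\to0$. It also does so as $\alpha\to\infty$, where $\rg$ is asymptotic to $\alpha/\gamma$.

We have not determined $\ri$ for fixed parameters, and Proposition~\ref{prop:strict} gives no explicit value for its distance to $\rg$. The corresponding question for submodular functions is posed in~\cite{BBB}. It also remains open whether the NP-hardness in Theorem~\ref{thm:hard} extends to natural $\alpha$-augmentable problems with $\alpha>1$, such as the multi-commodity flow problem of~\cite{DW}.

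\end{document}
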